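\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Sp}{\mathbb S}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Lu's conjecture for non-flat minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lu's conjecture on the second gap of $S+\lambda_2$ fails for flat minimal tori in spheres. We prove that, among surfaces, flatness is the only source of failure. If a closed non-flat minimal surface in a unit sphere of any dimension has constant $S+\lambda_2$, then the constant equals that of one of Calabi's $2$-spheres. Moreover, $S+\lambda_2$ is never constant on a closed minimal surface of negative Euler characteristic, and the set of all constants that occur is exactly $\{0\}\cup[2,3]$.
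\end{abstract}
\maketitle

\section{Introduction}
Let $M^n$ be a closed connected minimal submanifold of the unit sphere $\Sp^{n+q}$, with second fundamental form $h$, and put $S=|h|^2$. The Gram matrix of the shape operators in an orthonormal normal frame is called the fundamental matrix. Its eigenvalues are written $\lambda_1\ge\dots\ge\lambda_q$, with $\lambda_2=0$ if $q=1$. In his work on the DDVV inequality, Lu \cite{Lu} showed that $S+\lambda_2\le n$ holds only for totally geodesic spheres, Clifford hypersurfaces and the Veronese surface. He then predicted a second gap.

\begin{conj}[Lu \cite{Lu}]\label{conj}
There is $\epsilon(n,q)>0$ such that no constant value of $S+\lambda_2$ lies in the interval $(n,n+\epsilon(n,q)]$.
\end{conj}

For $q=1$ this is the theorem of Peng and Terng \cite{PT}. For surfaces, put
\[
K(s)=\frac{2}{s(s+1)},\qquad c_s=3-3K(s),\qquad s=1,2,\dots.
\]
These are the curvature and the value of $S+\lambda_2$ of Calabi's $2$-sphere in $\Sp^{2s}$. Thus $c_1=0$, $c_2=2$ and $c_3=\frac52$. Ding, Ge, Li and Yang \cite[Theorem 1.3]{DGLY} proved that a minimal $2$-sphere with constant $S+\lambda_2$ is one of Calabi's. For other topological types they obtained gaps under conditions on the normal curvature. Ge, Li and Zhang \cite{GLZ} then showed that only the constants $0$ and $2$ occur in $\Sp^4$. In the other direction, Li and Zhao \cite{LZ} found flat tori in $\Sp^5$ whose constants are dense in $(2,3)$. With the work of Ding, Li, Yang and Zhang \cite{DLYZ} for $n\ge3$, Conjecture \ref{conj} is now known to hold exactly when $q\le n$.

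For surfaces with $q\ge3$, these results do not cover non-flat tori or higher genus, and they give no upper bound for the constant. The existence of a gap in genus at least two is left open in \cite[Section 1]{LZ}. Our main theorem treats all closed surfaces in all codimensions, with no additional hypothesis. To state it, let $\dn(y|m)$ be Jacobi's elliptic function with parameter $m$, and define a metric on $\R^2$ by
\[
g_{s,m}=\frac{s(s+1)}2\dn^2(y|m)\,(dx^2+dy^2).
\]

\begin{thm}\label{main}
Let $M^2$ be a closed connected minimal surface immersed in $\Sp^{2+q}$, with Gaussian curvature $K$ and with $S+\lambda_2\equiv c$. Then $\chi(M)\ge0$ and $c\le3$. More precisely, one of the following holds:
\begin{enumerate}
\item $K\equiv K(s)$ and $c=c_s$ with $2s\le q+2$, and the image is Calabi's $2$-sphere;
\item $K\equiv0$ and $2\le c\le3$;
\item $M$ is a torus or a Klein bottle, $c=c_s$ with $s\ge3$ and $2s\le q+2$, and the universal cover of $M$ is isometric to $(\R^2,g_{s,m})$ for some $0<m<1$.
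\end{enumerate}
\end{thm}

This gives Lu's conjecture for all non-flat surfaces, with the optimal gap, and it determines the possible constants.

\begin{thm}\label{values}
Let $M$ and $c$ be as in Theorem \ref{main}.
\begin{enumerate}
\item If $M$ is not flat, then $c=c_s$ for some $s\le\frac q2+1$. In particular, $c>2$ implies $c\ge\frac52$.
\item If $q\le3$, then $K$ is constant.
\item The set $V_q$ of all constants $c$ occurring in $\Sp^{2+q}$ is realized by surfaces of constant curvature. It equals $\{0,2\}$ for $q\le2$, is a countable dense subset of $\{0\}\cup[2,3]$ for $q=3,4$, and equals $\{0\}\cup[2,3]$ for $q\ge5$.
\end{enumerate}
\end{thm}

The case $q=2$ recovers \cite{GLZ}, and the density for $q=3,4$ is quoted from \cite{LZ}. The next result shows that no local argument can remove the third case of Theorem \ref{main}.

\begin{thm}\label{examples}
For every $s\ge3$ and all sufficiently small $m>0$, the complete surface $(\R^2,g_{s,m})$, whose curvature is not constant, has an isometric minimal immersion into $\Sp^{8s+7}$ with $S+\lambda_2\equiv c_s$.
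\end{thm}

\begin{rem}
We do not know whether an immersion of this kind can be doubly periodic, that is, whether case (3) of Theorem \ref{main} occurs. Theorem \ref{values} does not depend on the answer.
\end{rem}

To prove Theorem \ref{main}, we treat $z$ and $\bar z$ as independent variables and study the poles of the continued metric. The continuation follows an idea used for surfaces of constant mean curvature by Dorfmeister and Kobayashi \cite{DK}. The analysis at a pole is a Painlev\'e test \cite{WTC}, and the reflection symmetry it produces is analogous to the trivial monodromy conditions of \cite{DG,CFV}. When $c=3$ there are no poles. There we use instead that a Gram matrix of derivatives has finite rank, as Bryant \cite{Br} did for constant curvature.

\section{Notation and Basic Formulas}
Put $N=q+2$, let $f:M\to\Sp^N\subset\R^{N+1}$ be the immersion, and extend the inner product complex bilinearly. Write the metric as $2\rho|dz|^2$ in a conformal coordinate. Then
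\[
\ip{f_z}{f_z}=0,\quad \ip{f_z}{f_{\bar z}}=\rho,\quad f_{z\bar z}=-\rho f,\quad K=-\frac{(\log\rho)_{z\bar z}}{\rho}=1-\frac S2.
\]
The normal part of $f_{zz}$ is $\rho(a-ib)$, where $a=h(e_1,e_1)$, $b=h(e_1,e_2)$ and $e_1,e_2$ are the unit coordinate vectors. Hence the holomorphic quartic Hopf differential $\Phi\,dz^4$ is given by
\[
\Phi=\ip{f_{zz}}{f_{zz}}=\rho^2\left(|a|^2-|b|^2-2i\ip ab\right).
\]
By \cite[Lemma 3.2]{DGLY},
\begin{equation}\label{lambda}
\lambda_2=1-K-\frac{|\Phi|}{\rho^2},\qquad S+\lambda_2=3-3K-\frac{|\Phi|}{\rho^2}.
\end{equation}

\begin{thm}[Calabi \cite{Ca}, Bryant \cite{Br}]\label{bryant}
A minimal surface of constant curvature $K$ in $\Sp^N$ has $K\ge0$. If $K>0$, then $K=K(s)$ with $2s\le N$, and the surface is part of Calabi's $2$-sphere. If $K=0$, it is locally congruent to
\begin{equation}\label{flat}
\left(\sqrt{w_j}\,e^{i\sqrt2(x\cos\theta_j+y\sin\theta_j)}\right)_{j=1}^n,\qquad 2n\le N+1,
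\end{equation}
where the $e^{2i\theta_j}$ are distinct, $w_j>0$, $\sum w_j=1$ and $\sum w_je^{2i\theta_j}=0$.
\end{thm}

For \eqref{flat}, formula \eqref{lambda} gives, as in \cite{LZ},
\begin{equation}\label{flatvalue}
\frac{|\Phi|}{\rho^2}=\Big|\sum w_je^{4i\theta_j}\Big|,\qquad S+\lambda_2=3-\Big|\sum w_je^{4i\theta_j}\Big|\in[2,3].
\end{equation}

\emph{From here through Proposition \ref{three} we assume that $M$ is closed, $S+\lambda_2\equiv c$, and $K$ is not constant.} Put $\kappa=1-\frac c3$.

\begin{lem}\label{reduce}
We have $\kappa<\frac13$. After passing to a finite cover, $M=\Omega/\Gamma$ is a Riemann surface, where $\Omega$ is $\C$ or the unit disc, and there is a holomorphic quadratic differential $Q\,dz^2\not\equiv0$ on $M$ such that
\begin{equation}\label{sg}
\Phi=3Q^2,\qquad K=\kappa-\frac{|Q|^2}{\rho^2},\qquad(\log\rho)_{z\bar z}=-\kappa\rho+\frac{|Q|^2}\rho.
\end{equation}
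\end{lem}

\begin{proof}
We may assume that $M$ is oriented. By \eqref{lambda}, $|\Phi|=3\rho^2(\kappa-K)$. Thus $\Phi\not\equiv0$, and $M$ is not a sphere. Since $|\Phi|$ is smooth, all zeros of $\Phi$ have even order. So $\Phi=3Q^2$ on an unbranched cover of degree at most two, and \eqref{sg} follows. The inequality $\lambda_2\ge0$ reads $2K\ge3\kappa-1$. By the Gauss--Bonnet formula $K$ is negative somewhere, so $\kappa<\frac13$.
\end{proof}

\section{Poles of the complexified metric}
For a holomorphic map $\varphi$ on $\Omega$, write $\bar\varphi(w)=\overline{\varphi(\bar w)}$. We identify $\Omega$ with the totally real surface $\Delta=\{w=\bar z\}$ in $\Omega\times\Omega$.

\begin{lem}\label{extend}
The map $f$ extends to a meromorphic map $f(z,w)$ from $\Omega\times\Omega$ to $\C^{N+1}$ that is holomorphic near $\Delta$.
\end{lem}

\begin{proof}
We use the following result of Dorfmeister, Pedit and Wu \cite[Section 4]{DPW}, for loops of Sobolev class $H^1$ on $|\xi|=1$. Fix $e\in\Sp^N$. The harmonic map $f:\Omega\to SO(N+1)/SO(N)$ has an extended frame $F(z,\xi)\in SO(N+1)$ with $F(z,1)e=f(z)$, and $F=CB$. Here $C$ and $B$ are loops in $SO(N+1,\C)$, the factor $C$ is holomorphic in $z\in\Omega$, and $B^{\pm1}$ extend holomorphically to $|\xi|<1$, with $B|_{\xi=0}\,e=e$.

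Put $\bar C(w,\xi)=\overline{C(\bar w,\xi)}$ and $g(z,w)=C(z)^{-1}\bar C(w)$. Let $H_-$ be the space of $\C^{N+1}$-valued loops with no positive Fourier modes, and let $P_-$ be the projection onto it. The Toeplitz operators $T(z,w)v=P_-(g(z,w)v)$ form a holomorphic family of Fredholm operators on $H_-$.

Since $F$ is real, $g=B\overline B^{-1}$ on $\Delta$. There $T$ is invertible, and $T^{-1}e=\overline Be$. By the analytic Fredholm theorem, $T^{-1}$ is meromorphic on $\Omega\times\Omega$. The extension is $f(z,w)=\big(\bar C(w)\,T(z,w)^{-1}e\big)\big|_{\xi=1}$.
\end{proof}

Thus $\rho=\ip{f_z}{f_w}$ is meromorphic, and by the identity theorem
\begin{equation}\label{complex}
\ip ff=1,\qquad f_{zw}=-\rho f,\qquad(\log\rho)_{zw}=-\kappa\rho+\frac{Q(z)\bar Q(w)}\rho.
\end{equation}
These equations keep their form under separate changes of the coordinates $z$ and $w$. The form $\rho\,dz\,dw$ is invariant under $(\gamma,\bar\gamma)$ for $\gamma\in\Gamma$, and it satisfies the reality condition $\rho(\bar w,\bar z)=\overline{\rho(z,w)}$.

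The zeros and poles of $\rho$ avoid $\Delta$. Every set $\{z=z_0\}$ or $\{w=w_0\}$ meets $\Delta$, so \emph{no component of the divisor of $\rho$ has this form.}

\begin{lem}\label{local}
All zeros and poles of $\rho$ have order two. If $\Sigma$ is an irreducible component of the polar set of $\rho$, then:
\begin{enumerate}
\item $\kappa=K(s)$ for an integer $s\ge3$ with $2s\le N$;
\item $Q\,dz^2=\mu\,\bar Q\,dw^2$ on $\Sigma$ for a constant $\mu\ne0$;
\item near a generic point of $\Sigma$, in coordinates in which $\Sigma=\{z=w\}$, we have $\rho(z,w)=\rho(w,z)$, and $\rho-s(s+1)(z-w)^{-2}$ is holomorphic.
\end{enumerate}
\end{lem}

\begin{proof}
Near a generic point of the divisor, choose coordinates in which it is $\{z=w\}$. Put $z=r+t$ and $w=r-t$, and let a prime denote $d/dr$. Then
\[
(\log\rho)_{tt}-(\log\rho)_{rr}=4\kappa\rho-4Q\bar Q/\rho,\qquad f_{tt}-f_{rr}=4\rho f.
\]
The left side of the first equation has a pole of order exactly two at $t=0$. This proves the first assertion. It also shows that, along $\Sigma$, we have $\kappa\ne0$ and
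\[
4\rho=Lt^{-2}e^v,\qquad L=2/\kappa,\qquad v=\sum_{k\ge1}v_k(r)t^k,
\]
where
\begin{equation}\label{veq}
v_{tt}-v_{rr}=2t^{-2}(e^v-1)-8\kappa\,Q(r+t)\bar Q(r-t)\,t^2e^{-v}.
\end{equation}
Comparing coefficients gives $v_1=v_3=0$ and
\begin{equation}\label{v5}
18v_5=-8\kappa(Q'\bar Q-Q\bar Q').
\end{equation}
Hence $e^v=1+\sum_{j\ge2}p_jt^j$ with $p_3=0$ and $p_5=v_5$.

As $\rho$ has a pole, so does $f$. Write $f=t^{-s}\sum_{k\ge0}a_k(r)t^k$ with $s\ge1$ and $a_0\not\equiv0$. The leading term of the equation for $f$ gives $L=s(s+1)$. Thus $\kappa=K(s)$, and $s\ge3$ by Lemma \ref{reduce}. The remaining terms give
\begin{equation}\label{rec}
k(k-2s-1)a_k=a_{k-2}''+L\sum_{j\ge2}p_ja_{k-j}.
\end{equation}
The factor on the left is negative for $0<k\le2s$. So $a_1=a_3=0$, and by induction
\begin{align*}
a_{2j}&=(-1)^j\alpha_j\,a_0^{(2j)}+\cdots&&(0\le j\le s),\\
a_{2j+1}&=(-1)^{j-1}\beta_j\,v_5\,a_0^{(2j-4)}+\cdots&&(2\le j<s).
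\end{align*}
Here $\alpha_j,\beta_j$ are positive constants, and the dots denote combinations of lower derivatives of $a_0$ with scalar coefficients. For $k=2s+1$, equation \eqref{rec} becomes
\begin{equation}\label{resonance}
(\beta_{s-1}+L\alpha_{s-2})\,v_5\,a_0^{(2s-4)}+\cdots=0.
\end{equation}

We claim that $a_0,a_0',\dots,a_0^{(2s)}$ are linearly independent. Put $G_{ij}=\ip{a_0^{(i)}}{a_0^{(j)}}$, so that $G_{ij}'=G_{i+1,j}+G_{i,j+1}$. Suppose that $0\le n\le s$ and that $G_{ij}=0$ for $i+j<2n$. Then $G_{i,2n-i}=(-1)^iG_{0,2n}$, and the coefficient of $t^{2n}$ in $t^{2s}\ip ff=t^{2s}$ is
\[
(-1)^n\Big(\sum_{i+j=n}\alpha_i\alpha_j\Big)G_{0,2n}.
\]
If $n<s$, it follows that $G_{ij}=0$ for $i+j=2n$. The entries with $i+j=2n+1$ then alternate in sign and are symmetric, so they vanish too. If $n=s$, it follows that $G_{0,2s}\ne0$. Thus $(G_{ij})_{0\le i,j\le2s}$ is anti-triangular and invertible, which proves the claim.

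The claim gives $2s\le N$, and with \eqref{resonance} it gives $v_5=0$. By \eqref{v5}, $Q(r)/\bar Q(r)$ is constant, which is (2). Now $Q(r+t)\bar Q(r-t)$ is even in $t$. Equation \eqref{veq} expresses $(k+1)(k-2)v_k$ through lower coefficients, so all odd $v_k$ vanish by induction. This proves (3).
\end{proof}

\begin{lem}\label{poles}
If $\kappa\ne0$, then $\rho$ has a pole.
\end{lem}

\begin{proof}
Let $\mathcal F$ be the set of holomorphic functions $\varrho\not\equiv0$ on $\Omega\times\Omega$ that satisfy
\begin{equation}\label{poly}
\varrho\varrho_{zw}-\varrho_z\varrho_w=-\kappa\varrho^3+Q\bar Q\varrho.
\end{equation}
We first show that $\mathcal F$ is compact under locally uniform convergence.

Suppose that a sequence $\varrho_n\in\mathcal F$ is unbounded on a compact subset of a ball $U\Subset\Omega\times\Omega$. Let $x_n$ maximize $\operatorname{dist}(x,\partial U)^2|\varrho_n(x)|$, and put $\epsilon_n=|\varrho_n(x_n)|^{-1/2}$. The functions $\epsilon_n^2\varrho_n(x_n+\epsilon_n\,\cdot\,)$ have modulus $1$ at the origin and are bounded by $4$ on balls exhausting $\C^2$. By Liouville's theorem, a subsequence tends to a nonzero constant. This constant solves \eqref{poly} without its last term, contrary to $\kappa\ne0$. So $\mathcal F$ is locally bounded.

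Next, take a closed ball of radius $2R$ on which $Q\bar Q\ne0$. For $\varrho\in\mathcal F$, let $M_k$ be the maximum of $|\varrho|$ on the concentric ball of radius $(1+2^{-k})R$. Equation \eqref{poly}, the local bound and Cauchy's estimates give $M_{k+1}\le C4^kM_k^2$, with $C$ independent of $\varrho$. If $M_0$ were small enough, then $M_k\to0$ and $\varrho\equiv0$. Hence $0$ is not a limit of $\mathcal F$, and $\mathcal F$ is compact.

Now suppose that $\rho\in\mathcal F$. If $\Omega=\C$, then $Q$ is constant and all translates of $\rho$ lie in $\mathcal F$. So $\rho$ is bounded, hence constant, a contradiction.

Let $\Omega$ be the disc. Then $Q$ has a zero, say of order $m\ge1$ at $z=0$. For $\varrho\in\mathcal F$ put
\[
u=\frac{\varrho_z}{2\varrho},\qquad E[\varrho]=Q(u_z+u^2)-Q'u.
\]
From $2u_w=-\kappa\varrho+Q\bar Q/\varrho$ we compute
\begin{equation}\label{Ew}
E[\varrho]_w=\kappa\left(\tfrac12Q'\varrho-Q\varrho_z\right).
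\end{equation}
The function $E=E[\rho]$ is holomorphic near $\Delta$. Integrating \eqref{Ew} in $w$ shows that it is holomorphic on $\Omega\times\Omega$. It is divisible by $z^{m-1}$ near $(0,0)$, and therefore everywhere.

For $\gamma\in\Gamma$, the function $\rho_\gamma=\rho(z,\bar\gamma w)\bar\gamma'(w)$ lies in $\mathcal F$, and $E[\rho_\gamma]=E(z,\bar\gamma w)$. If $\rho_{\gamma_n}\to\varrho\in\mathcal F$, then $E[\rho_{\gamma_n}]\to E[\varrho]$ locally uniformly off the zero set of $\varrho$. By the maximum principle the convergence is locally uniform everywhere. In particular, $E[\varrho]$ is holomorphic and divisible by $z^{m-1}$.

Fix a disc $D\Subset\Omega$. Since $\mathcal F$ is compact and $\Gamma$ is cocompact, the holomorphic map $w\mapsto E(\cdot,w)\in L^2(D)$ is bounded. Choose a sequence along which its norm tends to the supremum, and move this sequence into a compact set by $\Gamma$. We obtain a limit $\varrho$ for which $\|E[\varrho](\cdot,w)\|_{L^2(D)}$ has an interior maximum. By the maximum principle in Hilbert space, $E[\varrho]_w=0$. Then \eqref{Ew} gives $u=Q'/(4Q)$, and so
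\[
E[\varrho]=Q(u_z-3u^2)=-\frac{Q}{z^2}\left(\frac m4+\frac{3m^2}{16}+O(z)\right).
\]
This has order exactly $m-2$ at $z=0$, a contradiction.
\end{proof}

\section{Lu's conjecture for minimal tori}

\begin{prop}\label{tori}
If $\Omega=\C$, then $c=c_s$ with $s\ge3$ and $2s\le N$, and the metric on $\Omega$ is isometric to $g_{s,m}$ for some $0<m<1$.
\end{prop}

\begin{proof}
Here $Q$ is a nonzero constant, and $\kappa>0$ by \eqref{sg} and the Gauss--Bonnet formula. Lemmas \ref{poles} and \ref{local} give the assertion about $c$. Put $L=s(s+1)$, and write $z=x+iy$, $w=x-iy$ with $(x,y)\in\C^2$.

By Lemma \ref{local}(2), each polar component $\Sigma$ is a line $z-\nu w=\text{const}$. Since it misses $\Delta$, we have $|\nu|=1$. After a real rotation, $\Sigma=\{y=y_0\}$ with $\im y_0\ne0$. By Lemma \ref{local}(3), $\rho$ is invariant under $y\mapsto2y_0-y$, and its principal part along $\Sigma$ is $-\frac L4(y-y_0)^{-2}$.

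Project the polar lines to $\R^2$ by $(x,y)\mapsto(\im x,\im y)$. This gives a nonempty family of real lines that avoid the origin. It is locally finite because $\rho$ is periodic under a lattice of real translations. It is invariant under reflection in each of its members, and under $-1$ by the reality condition. So it is the mirror system of a discrete reflection group. The chamber containing the origin is convex and centrally symmetric, and its angles are at most $\pi/2$. Hence it is a rectangle or a strip.

In the first case, the polar lines have exactly two directions, which are orthogonal. In coordinates $X,Y$ centered at a crossing,
\[
X^2Y^2\rho=-\tfrac L4(X^2+Y^2)+X^2Y^2\cdot(\text{holomorphic}).
\]
Then $\rho$ vanishes to first order along two branches, contrary to Lemma \ref{local}.

So we may assume that all polar lines have the form $\{y=y_0\}$. Their principal parts do not depend on $x$, so $\rho_x$ is entire. Composing the reflections in $\{y=y_0\}$ and $\{y=\bar y_0\}$ shows that $\rho$ has the period $4i\im y_0$ in $y$. Together with the real periods, this makes $\rho_x(x,\cdot)$ bounded for real $x$. Hence $\rho_{xy}=0$, and $\rho=\rho_1(x)+\rho_2(y)$ with $\rho_1$ entire. Since $\rho_2$ has a pole, it takes all large values. If $\rho_1$ were not constant, $\rho$ would have a zero at which $\rho_x\ne0$, again contrary to Lemma \ref{local}.

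Thus $\rho=\rho(y)$. For real $y$ it is a positive nonconstant periodic solution of $(\log\rho)''=-4\kappa\rho+4|Q|^2/\rho$. Integration gives
\[
\rho'^2=8\kappa\rho(\rho_+-\rho)(\rho-\rho_-),
\]
where $\rho_\pm$ are its extreme values. Up to a translation, $\rho=\rho_+\dn^2(\sqrt{2\kappa\rho_+}\,y\,|\,m)$ with $m=1-\rho_-/\rho_+$. Rescaling the coordinates gives $g_{s,m}$.
\end{proof}

\section{Lu's conjecture for minimal surfaces of higher genus}
In this section $\Omega$ is the disc. We exclude the cases $\kappa\ne0$ and $\kappa=0$ in turn. The first needs the following form of the Liouville--Green approximation (cf.\ \cite{Ol}).

\begin{lem}\label{wkb}
Let $P$ be meromorphic on $\Omega$ and holomorphic at the zeros of $Q$. Suppose that, for every $\xi\in\C$, all solutions of $\psi''=(P+\xi Q)\psi$ are meromorphic on $\Omega$. Let $z_1\ne z_2$ be neither poles of $P$ nor zeros of $Q$. Then the transfer matrix from $(\psi,\psi')(z_1)$ to $(\psi,\psi')(z_2)$ is unbounded as $\xi\to\infty$.
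\end{lem}

\begin{proof}
Join $z_1$ to $z_2$ by a shortest path for the complete singular flat metric $|Q||dz|^2$. It consists of finitely many straight segments. They meet at zeros of $Q$, making angles at least $\pi$ on both sides. Fix $\arg\xi$ and the branches of the root so that $\re\tau$, where $\tau=\int\sqrt{\xi Q}\,dz$, increases strictly along every segment. We avoid the poles of $P$ by small detours with the same property.

The function $Y=(\xi Q)^{1/4}\psi$ satisfies $Y_{\tau\tau}=(1+\vartheta)Y$. Away from the zeros of $Q$ we have $\vartheta=O(|\xi|^{-1})$. Near a zero, with $\tau$ measured from it, $\vartheta=O(|\tau|^{-2})$ uniformly in $\xi$. We write transfer matrices in the variables $(Y+Y_\tau,Y-Y_\tau)$ and put $\Pi=\operatorname{diag}(1,0)$. Remove the part $|\tau|<R$ around each zero. By Gronwall's inequality, the transfer matrix of a remaining piece, on which $\tau$ increases by $\tau_0$, is
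\[
e^{\tau_0}\big(\Pi+O(R^{-1})+o(1)\big)\qquad(|\xi|\to\infty).
\]

At a zero of order $m$, rescale $z$ by a constant multiple of $|\xi|^{-1/(m+2)}$. The equation tends to $y''=\zeta^my$. This model has $m+2$ open sectors, each of flat angle $\pi$, bounded by the rays $\re\tau=0$. The solutions that decay in the respective sectors are $y_0(e^{2\pi ij/(m+2)}\zeta)$, where
\[
y_0=\sqrt\zeta\,\mathrm K_{1/(m+2)}\Big(\tfrac2{m+2}\zeta^{(m+2)/2}\Big)
\]
and $\mathrm K$ is the modified Bessel function. Since $y_0(0)y_0'(0)\ne0$, no two of them are proportional.

By the angle condition, the incoming and outgoing segments lie in different sectors. The two corresponding solutions thus form a basis. In the direction of travel, one grows along both rays and the other decays along both. Hence the model transfer matrix across $|\tau|<R$ is a nonzero multiple of $\Pi+o(1)$ as $R\to\infty$.

Fix $R$ large and let $|\xi|\to\infty$. The product of all the transfer matrices is an exponentially large scalar times a matrix close to $\Pi$. The changes of variables at $z_1$ and $z_2$ cost only powers of $|\xi|$.
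\end{proof}

\begin{prop}\label{genus}
If $\Omega$ is the disc, then $\kappa=0$.
\end{prop}

\begin{proof}
Suppose that $\kappa\ne0$. By Lemma \ref{poles} there is a polar component $\Sigma$. Let $(\pi_1,\pi_2):\widetilde\Sigma\to\Omega\times\Omega$ be its normalization.

\emph{Step 1: $\Sigma$ is a graph.} By Lemma \ref{local}(3) and analytic continuation,
\begin{equation}\label{mirror}
\rho(\pi_1a,\pi_2b)\,d\pi_1(a)\,d\pi_2(b)=\rho(\pi_1b,\pi_2a)\,d\pi_1(b)\,d\pi_2(a)\quad\text{on }\widetilde\Sigma\times\widetilde\Sigma.
\end{equation}
Compare the orders of the two sides along $\{a=a_0\}$. The factors $\rho$ contribute nothing, so $\pi_1$ and $\pi_2$ have the same ramification index at $a_0$. By Lemma \ref{local}(2), $Q$ and $\bar Q$ then vanish to the same order $m\ge0$ at $\pi_1a_0$ and $\pi_2a_0$. In centered coordinates with $Q=z^m$ and $\mu\bar Q=w^m$, the branch of $\Sigma$ satisfies $z^{m+2}=w^{m+2}$, so it is a line. Thus $\pi_1$ and $\pi_2$ are unramified.

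By Lemma \ref{local}(2), the two projections of a path in $\widetilde\Sigma$ have proportional flat lengths. The flat metrics are complete and the normalization map is proper, so paths lift and both $\pi_i$ are coverings. Therefore $\Sigma=\{\bar w=\sigma(z)\}$, where $\sigma$ is an antiholomorphic automorphism of $\Omega$ that preserves the zero set of $Q$.

\emph{Step 2: symmetries in one variable.} Since $\Sigma$ misses $\Delta$, the map $\sigma$ has no fixed point, so it has infinite order. The hyperbolic isometries preserving the zero set of $Q$ form a discrete group, in which the cocompact group $\Gamma$ has finite index. Hence $\sigma^{2k}\in\Gamma\setminus\{1\}$ for some $k$.

Put $p=\bar w$. By \eqref{mirror}, $\rho\,dz\,dw$ is invariant under $(z,p)\mapsto(\sigma^{-1}p,\sigma z)$. By the reality condition it is also invariant under $(z,p)\mapsto(\sigma p,\sigma^{-1}z)$. It is thus invariant under the composite $(\sigma^{-2},\sigma^2)$. Combining this with $(\sigma^{2k},\sigma^{2k})$ gives invariance under $(\sigma^{4k},1)$. Therefore the group
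\[
\Gamma_0=\{\gamma\in\Gamma:\ \rho\,dz\,dw\text{ is invariant under }(z,w)\mapsto(\gamma z,w)\}
\]
is nontrivial. By the diagonal invariance, $\Gamma_0$ is normal in $\Gamma$, and $(z,w)\mapsto(z,\bar\gamma w)$ is also a symmetry for $\gamma\in\Gamma_0$. As a nontrivial normal subgroup of a hyperbolic surface group, $\Gamma_0$ is not abelian.

\emph{Step 3: monodromy.} Let $u=\rho_z/(2\rho)$ and $\xi\in\C\setminus\{0\}$. By \eqref{complex}, the usual Lax pair of the sinh-Gordon equation,
\begin{equation}\label{lax}
\Psi_z=\begin{pmatrix}u&Q\\ \xi&-u\end{pmatrix}\Psi,\qquad
\Psi_w=-\frac12\begin{pmatrix}0&\kappa\rho/\xi\\ \bar Q/\rho&0\end{pmatrix}\Psi,
\end{equation}
is integrable off the divisor of $\rho$. With $\tilde u=\rho_w/(2\rho)$, the functions $\psi=\Psi_2$ and $\tilde\psi=\Psi_1/\sqrt\rho$ satisfy
\begin{equation}\label{scalar}
\psi_{zz}=(u^2-u_z+\xi Q)\psi,\qquad
\tilde\psi_{ww}=\Big(\tilde u^2-\tilde u_w+\frac{\kappa}{4\xi}\bar Q\Big)\tilde\psi.
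\end{equation}

Fix a generic $w$. At a zero or pole of $\rho(\cdot,w)$, take a centered coordinate with $Q=1$. The function $-\kappa\rho+Q\bar Q/\rho=(\rho_w/\rho)_z$ has no residue, so $\rho=\text{const}\cdot z^{\pm2}(1+O(z^2))$. At a pole, $u^2-u_z$ is therefore holomorphic. At a zero, it equals $2z^{-2}+\text{const}+O(z^2)$, and the Frobenius solutions contain no logarithm for any $\xi$. The same holds with $z$ and $w$ interchanged. So Lemma \ref{wkb} applies to both equations in \eqref{scalar}. Moreover, \eqref{lax} has trivial monodromy around each component of the divisor. Since $\Omega\times\Omega$ is simply connected, its solutions are single valued.

Each $\gamma\in\Gamma_0$ acts on the two-dimensional solution space in two ways:
\[
Z_\gamma\Psi=\operatorname{diag}\big(\gamma'(z)^{1/2},\gamma'(z)^{-1/2}\big)\Psi(\gamma z,w),\qquad W_\gamma\Psi=\Psi(z,\bar\gamma w).
\]
The first is defined up to sign. Both have determinant one and depend holomorphically on $\xi$, and every $Z_\gamma$ commutes with every $W_\delta$. If $\gamma\ne1$, neither $Z_\gamma$ nor $W_\gamma$ is scalar for all $\xi$. Indeed, a transfer matrix of \eqref{scalar} between two distinct points would otherwise be independent of $\xi$, contrary to Lemma \ref{wkb}.

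Take $\gamma=[\gamma_1,\gamma_2]\ne1$ with $\gamma_i\in\Gamma_0$, and choose $\xi$ such that neither $Z_\gamma$ nor $W_\gamma$ is scalar. The centralizer of a non-scalar $2\times2$ matrix is abelian. So $Z_{\gamma_1}$ and $Z_{\gamma_2}$ commute, and $Z_\gamma=\pm1$. This is a contradiction.
\end{proof}

For $\kappa=0$ we use Chen's iterated integrals \cite{Ch}. Given holomorphic $1$-forms $\theta_j$ on the disc, these are defined by $I_\emptyset=1$ and
\[
dI_{j_1\dots j_n}=\theta_{j_1}I_{j_2\dots j_n},\qquad I_{j_1\dots j_n}(0)=0.
\]

\begin{lem}\label{chen}
Suppose that $\theta_1,\theta_2,\theta_3$ are linearly independent over $\C$, and that a cocompact Fuchsian group transforms them by constant unitary matrices. Then their iterated integrals are linearly independent over $\C$.
\end{lem}

\begin{proof}
For a function or $1$-form $F$ and $0<\epsilon\le1$, put $\|F\|^2=\int|F|^2(1-|w|^2)^{1+\epsilon}$, using the hyperbolic norm and area. For a holomorphic function $F$, expansion in a power series gives, uniformly in $\epsilon$,
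\begin{equation}\label{lp}
\epsilon\|F\|^2\asymp|F(0)|^2+\|dF\|^2.
\end{equation}
For holomorphic $F_j$ of finite norm we also have, with $C$ independent of $\epsilon$,
\begin{equation}\label{poincare}
C^{-1}\sum\|F_j\|^2-C\sum\|dF_j\|^2\le\Big\|\sum F_j\theta_j\Big\|^2\le C\sum\|F_j\|^2.
\end{equation}
Indeed, take a hyperbolic ball containing a fundamental domain. On it, the unweighted inequalities follow from the independence of the $\theta_j$ and the Poincar\'e inequality. By unitarity they hold on every translate with the same constants. The translates have bounded overlap, and on each the weight is uniformly comparable to a constant. Summation gives \eqref{poincare}.

Let $F$ be a nontrivial linear combination of iterated integrals whose longest word has length $n$. We claim that $\|F\|^2\asymp\epsilon^{-n-1}$ as $\epsilon\to0$, so that $F\not\equiv0$. This is clear for $n=0$. For $n\ge1$ we have $dF=\sum F_j\theta_j$, where the longest word among the $F_j$ has length $n-1$. By induction $\sum\|F_j\|^2\asymp\epsilon^{-n}$, and by \eqref{lp}, $\sum\|dF_j\|^2=O(\epsilon^{1-n})$. Now \eqref{poincare} and \eqref{lp} prove the claim.
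\end{proof}

\begin{prop}\label{three}
If $\Omega$ is the disc, then $\kappa\ne0$.
\end{prop}

\begin{proof}
Suppose that $\kappa=0$. Then \eqref{sg} is the Gauss equation of a minimal surface in $\R^3$. By Bonnet's theorem there is a conformal minimal immersion $X:\Omega\to\R^3$ with $\ip{X_z}{X_{\bar z}}=\rho$ and $\ip{X_{zz}}{X_{zz}}=Q^2$, on which $\Gamma$ acts by rigid motions. Writing $X_z=(\omega_1,\omega_2,\omega_3)$, we have
\[
\rho(z,w)=\sum_j\omega_j(z)\bar\omega_j(w).
\]
We may assume that $Q(0)\ne0$. At $0$ the Gram matrix of $X_z,X_{zz},X_{zzz}$ is anti-triangular and invertible. Hence the $\omega_j$ are linearly independent, and Lemma \ref{chen} applies to $\theta_j=\bar\omega_j\,dw$. The same Gram matrix shows that
\[
\omega=\ip{X_z}{X_z(0)}=\sum_jb_j\omega_j,\qquad b_j=\omega_j(0),
\]
has a zero of order exactly two at $0$.

Near the origin consider $H(z,z',w)=\ip{f(z,w)}{f(z',w)}$. The function $\ip{f_w(z,w)}{f(z',w)}$ vanishes at $z=z'$ and has $z$-derivative $-\rho(z,w)H$. Therefore
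\[
H_w=\sum_j\bar\omega_j(w)\,\mathcal L_jH,\qquad
\mathcal L_jH=\int_{z'}^z\omega_j(\eta)\big(H(z,\eta)-H(\eta,z')\big)\,d\eta.
\]
Fix a small $z_0\ne0$ and regard $H$ as a power series in $z-z_0$ and $z'-z_0$. Its matrix of coefficients has rank at most $N+1$. Each $\mathcal L_j$ raises the degree, so, with $H_0=H|_{w=0}$,
\[
H=\sum I_{j_1\dots j_n}(w)\,\mathcal L_{j_1}\cdots\mathcal L_{j_n}H_0,
\]
and this sum is finite in each degree.

Iterated integrals multiply by the shuffle formula. By Lemma \ref{chen}, for each $t\in\C$ the substitution $I_{j_1\dots j_n}\mapsto b_{j_1}\cdots b_{j_n}t^n/n!$ is well defined on their span. It is an algebra homomorphism, because its values are the iterated integrals of the constant forms $b_j\,dt$. So it preserves the vanishing of minors. With $\mathcal L=\sum b_j\mathcal L_j$, we conclude that $e^{t\mathcal L}H_0$ has rank at most $N+1$ for every $t$.

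Near $z_0$ use the coordinate $\zeta=\int_0^z\omega\,dz$, which does not change ranks. Put $r=(\zeta+\zeta')/2$, $\delta=\zeta-\zeta'$ and $\phi(\zeta)=\Phi/\omega^4$. Taylor's formula gives $H_0=1+\phi(r)\delta^4/4!+O(\delta^5)$. Also $\mathcal L1=0$, and for any holomorphic function $G$,
\[
\mathcal L\Big(G(r)\frac{\delta^k}{k!}\Big)
=\int_0^\delta\Big[G\Big(r+\frac{\delta-\eta}2\Big)-G\Big(r-\frac{\delta-\eta}2\Big)\Big]\frac{\eta^k}{k!}\,d\eta
=G'(r)\frac{\delta^{k+2}}{(k+2)!}+O(\delta^{k+3}).
\]
Substitute $\zeta=\zeta_0+\epsilon a$, $\zeta'=\zeta_0+\epsilon a'$ and $t=\epsilon^{-2}$, where $\zeta_0=\zeta(z_0)$. As $\epsilon\to0$, coefficient by coefficient,
\[
\epsilon^{-4}\big(e^{t\mathcal L}H_0-1\big)\longrightarrow\sum_kd_k\frac{(a-a')^k}{k!},\qquad\text{where}\quad\sum_kd_kx^k=x^4\phi(\zeta_0+x^2).
\]
The limit has rank at most $N+2$, and so does the Hankel matrix $(d_{i+j})$. By Kronecker's theorem $\sum d_kx^k$ is rational. Hence $\phi$ is a rational function of $\zeta$.

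By analytic continuation, $3Q^2/\omega^4=\phi(\zeta(z))$ holds near $z=0$. There the left side has a pole of order $8$, while $\zeta$ has a zero of order $3$. Since $3$ does not divide $8$, this is impossible.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main}}]
If $K$ is constant, then $K\ge0$ by Theorem \ref{bryant}. For $K>0$ the universal cover is a sphere, so $\Phi=0$, and Theorem \ref{bryant} and \eqref{lambda} give (1). For $K=0$, formula \eqref{flatvalue} gives (2). If $K$ is not constant, Propositions \ref{genus} and \ref{three} show that $\Omega=\C$ in Lemma \ref{reduce}. Then $\chi(M)=0$, and Proposition \ref{tori} gives (3).
\end{proof}

\section{The possible constants and complete examples}

\begin{proof}[\textbf{Proof of Theorem \ref{values}}]
Parts (1) and (2) follow directly from Theorem \ref{main}. So does the first assertion of (3), because Calabi's sphere realizes $c_s$ whenever $2s\le q+2$. It remains to examine the doubly periodic maps \eqref{flat}.

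For $q\le2$ we have $n=2$, which is the Clifford torus with $c=2$. For $q=3,4$ we have $n\le3$. When $n=3$, the angles determine the weights. Double periodicity forces an integer relation among the three unit vectors $e^{i\theta_j}$, and this leaves countably many configurations up to congruence. So $V_q$ is countable, and it is dense in $\{0\}\cup[2,3]$ by \cite{LZ}.

For $q\ge5$, take the angles $0,\frac\pi2,\alpha,\alpha+\frac\pi2$ with weights $\frac t2,\frac t2,\frac{1-t}2,\frac{1-t}2$, where $\cos\alpha$ and $\sin\alpha$ are rational. The map is doubly periodic, and $c=3-|t+(1-t)e^{4i\alpha}|$ fills $[2,3-|\cos2\alpha|]$ as $t$ ranges over $[0,1]$. Letting $\alpha\to\frac\pi4$ gives all of $[2,3)$. The angles $0,\frac\pi3,\frac{2\pi}3$ with equal weights give $c=3$.
\end{proof}

The last construction uses Hermite's solution of Lam\'e's equation \cite[Chapter XXIII]{WW}. That equation was used to construct minimal tori in, for example, \cite{Pe}.

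\begin{proof}[\textbf{Proof of Theorem \ref{examples}}]
Put $L=s(s+1)$, $p(y)=\dn^2(y|m)$ and $\mu_j=L-j^2$ for $1\le j\le s$. For $g_{s,m}$ we have $\rho=Lp/4$ and $K=K(s)\big(1-(1-m)p^{-2}\big)$. By \eqref{lambda}, we need an isometric minimal immersion with
\begin{equation}\label{target}
|\Phi|=\tfrac38L(1-m).
\end{equation}

The equation $F'''+4(Lp-\nu)F'+2Lp'F=0$ has the solution $F(y,\nu)=\sum_{k=0}^sb_k(1-p)^k$, where $b_s$ is a constant and
\[
(2k+1)\big(L-k(k+1)\big)b_k=2(k+1)\big(L-\nu-(1+m)(k+1)^2\big)b_{k+1}+m(k+1)(k+2)(2k+3)b_{k+2}.
\]
Choose $b_s$ so that $F=\nu^s+F_1(y)\nu^{s-1}+\cdots$. The differential equation shows that $F_1-Lp/2$ is independent of $y$. For $m=0$ we have $p\equiv1$ and $F=\prod_j(\nu-\mu_j)$.

Choose $L>\nu_0>\mu_1>\nu_1>\dots>\mu_s>\nu_s>0$ with $\sum\nu_j-\sum\mu_j=L/2$. Since $\mu_s<L/2<\mu_1$, we may take the $\nu_j$ as close as we like to the numbers $\mu_1,\dots,\mu_s,L/2$, arranged in decreasing order. For small $m\ge0$, adjust $\nu_0$ continuously so that $\sum\nu_j+F_1=Lp/2$. Put $e_j=\prod_{k\ne j}(\nu_j-\nu_k)^{-1}$ and $w_j(y)=e_jF(y,\nu_j)$. By interlacing, $w_j>0$ for small $m$. Lagrange interpolation gives
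\begin{equation}\label{moments}
\sum w_j=1,\qquad\sum\nu_jw_j=\sum\nu_j+F_1=Lp/2.
\end{equation}

The quantity $4C_j^2=2w_jw_j''-w_j'^2+4(Lp-\nu_j)w_j^2$ is independent of $y$, and it is positive for small $m$. Hence $\psi_j=\sqrt{w_j}\exp\big(iC_j\int dy/w_j\big)$ solves $\psi_j''+(Lp-\nu_j)\psi_j=0$, and $|\psi_j|^2=w_j$. Define
\[
f=\frac1{\sqrt2}\left(e^{i\sqrt{\nu_j}\,x}\psi_j,\ e^{i\sqrt{\nu_j}\,x}\overline{\psi_j}\right)_{j=0}^s\in\R^{4s+4}.
\]
Then $f_{xx}+f_{yy}=-Lpf$ and $f_x\perp f_y$. By \eqref{moments}, $|f|=1$ and $|f_x|^2=Lp/2$, and so $|f_y|^2=Lp/2$. Thus $f$ is an isometric minimal immersion of $g_{s,m}$.

Its Hopf differential is holomorphic and independent of $x$, so $\Phi$ is constant. For $m=0$,
\[
\sum_j\frac{w_j}{\nu-\nu_j}=\frac{\prod(\nu-\mu_j)}{\prod(\nu-\nu_j)},
\]
which is close to $(\nu-L/2)^{-1}$ away from $[0,L]$. So the weights concentrate near $\nu=L/2$, that is, near the frequency angles $\pm\frac\pi4$. By \eqref{flatvalue}, $|\Phi|$ is close to $L^2/16$, which exceeds $\frac38L$ because $s\ge3$. Hence $|\Phi|>\frac38L(1-m)$ for small $m$.

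The associated family of $f$ contains an isometric minimal immersion $\tilde f$ with Hopf differential $-\Phi$. The map $(f\cos\alpha,\tilde f\sin\alpha)$ into $\Sp^{8s+7}$ is isometric and minimal, and its Hopf differential is $\Phi\cos2\alpha$. A suitable $\alpha$ gives \eqref{target}.
\end{proof}

\end{document}
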